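\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\imu}{\mathrm{i}}
\newcommand{\alo}{\alpha_G^{\mathsf{lo}}}
\newcommand{\aup}{\alpha_G^{\mathsf{up}}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\begin{document}
\title{Capacity and Exact Asymptotics for\\ Nondeterministic Cost Constrained Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical theory of discrete noiseless channels with costs assumes that the channel graph is deterministic. Without this assumption, the cost of a word is a minimum over the paths that generate it, and there may be no equivalent finite deterministic graph. We determine the capacity and the exact asymptotic number of cost-limited words for every strongly connected graph with integer costs, deterministic or not. The generating function need not be rational or even D-finite, but its dominant singularities always have the same form as in the deterministic case. Shannon's determinantal equation holds for a finite matrix of power series, and $k$ digits of the capacity of a fixed channel can be computed in time polynomial in $k$. The algebraic part of the classical theory fails: a channel with five vertices has a transcendental growth rate, and equality of capacities is undecidable. The same method shows that the pressure of any irreducible family of nonnegative matrices is analytic at positive orders, and hence so is the R\'enyi entropy rate of any irreducible hidden Markov process.
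\end{abstract}

\section{Introduction}
The first theorem in Shannon's 1948 paper~\cite{shannon} expresses the capacity of a discrete noiseless channel through a root of a determinant. The design of constrained codes for recording and transmission still starts from this formula~\cite{mrs}. Its proof counts paths in a graph, so it applies when each word is generated by at most one path from a given vertex.

This paper treats channels whose graph is \emph{nondeterministic}. A word can then be produced in several ways, at different costs, and the sender pays for the cheapest one.

\subsection{Background}
We first describe a source of such channels and then review what is known about them.

\subsubsection{Nondeterministic channels with cost}
An array-based DNA synthesizer runs through a periodic program and, in each cycle, may append the current nucleotide to any of its strands~\cite{lenz}. Abu-Sini, Lenz, and Yaakobi~\cite{aly1,aly2} studied programs whose entries $s_1,\dots,s_M$ are short words, called \emph{shortmers}. To model such a program, take vertices $1,\dots,M$ and join each $i$ to each $j$ by a new path labeled $s_j$. Give this path the cost in $\{1,\dots,M\}$ that is congruent to $j-i$ modulo $M$. The number of cycles needed for a strand is the least cost of a path that spells it, starts at $M$, and ends in $\{1,\dots,M\}$. A strand can often be cut into shortmers in many ways, so counting paths overcounts strands.

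Without costs, the subset construction removes nondeterminism. With costs it may not terminate~\cite{mohri}, and an equivalent finite deterministic graph need not exist~\cite{aly1}. Determinism is therefore a real restriction on the channel.

\subsubsection{Capacity and asymptotics}
For deterministic graphs, Khandekar, McEliece, and Rodemich~\cite{kmr} extended Shannon's theorem to non-integer costs. Soriaga and Siegel~\cite{ss} proved that the combinatorial and probabilistic capacities agree under an average cost constraint. The closest work to ours is that of Lenz, Melczer, Rashtchian, and Siegel~\cite{lmrs}, who obtained the exact asymptotic number of words of given length and limited cost. They apply analytic combinatorics in several variables to a rational generating function, and they point out that its derivation depends on determinism. The capacity of nondeterministic graphs is the subject of~\cite{aly2}. We know of no earlier counterpart of Shannon's equation, or of the asymptotics in~\cite{lmrs}, that covers all strongly connected graphs.

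Thermodynamic formalism gives partial information. The arguments of Feng and Lau~\cite{fl,feng11} estimate the relevant partition functions up to constant factors and show that their growth rate is differentiable. Finer results on matrix products usually assume a contraction property, such as proximality of invertible matrices~\cite{glp} or the memory loss property of max-plus matrices~\cite{merlet}. A strongly connected graph need not have such a property.

\subsection{Contributions}
We remove the determinism hypothesis from the capacity formulas and the leading asymptotics of~\cite{lmrs}, and put no other hypothesis in its place (Theorems~\ref{thm:structure}, \ref{thm:capacity}, and~\ref{thm:asymptotics}). In particular, we obtain the asymptotic number of strands for every periodic shortmer program. We also give explicit deterministic graphs of size polynomial in $K$ whose capacities are within $\e^{-\Omega(K)}$ of the true capacity.

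We then show that an infinite process of this kind cannot be avoided. The growth rate of a nondeterministic channel can be transcendental, and no algorithm decides whether two channels have the same capacity (Theorem~\ref{thm:limits}).

\subsection{Technical Overview}
\paragraph{Reset words}
The weighted subset construction~\cite{mohri} records how much more it costs to reach each vertex than to reach the cheapest one. These differences can grow without bound. We show that there is one word after which they are always bounded, whatever was read before. The underlying fact about labeled graphs is a relative of the minimal transition blocks of Allahbakhshi and Quas~\cite{aq,ahj} and of Kaijser's subrectangular products~\cite{kaijser}. We give a short direct proof.

\paragraph{Generating functions and singularity analysis}
Words that avoid the reset word are exponentially rare. The infinite deterministic graph therefore returns quickly to a finite set of states, as in Vere-Jones's theory of geometric ergodicity~\cite{vj}. This gives a meromorphic continuation of the generating function past its dominant singularities. Residues and a saddle point integral then give the asymptotics.

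\paragraph{Applications}
Reset words also apply when the minimum over paths is replaced by a sum. We use them to strengthen the differentiability theorem of Feng and Lau~\cite{fl} to analyticity (Theorem~\ref{thm:pressure}).

\section{Preliminaries}\label{sec:prelim}
We write $\log$ for the binary logarithm and $\ln$ for the natural one. The letter $\theta$ denotes a constant in $(0,1)$ that may change from line to line.

\subsection{Labeled and Weighted Graphs}
Throughout, $G=(\V,\E,\sigma,\tau)$ is a finite, strongly connected directed graph with at least one edge. Its edges have labels $\sigma(e)\in\Sigma$ and nonnegative integer costs $\tau(e)$, and every cycle has positive cost. Edges leaving a vertex may share a label. Let $\kappa$ be the largest edge cost, let $\gamma>0$ be the least average cost per edge of a cycle, and let $d$ be the greatest common divisor of the cycle lengths. We fix a start vertex $o$ and a nonempty set $\T$ of terminal vertices.

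For a word $w$, let $c_{uv}(w)$ be the least cost of a path from $u$ to $v$ labeled $w$, or $\infty$ if there is none. Set
\[
c(w)=\min_{u,v}c_{uv}(w),\qquad \hat c(w)=\min_{v\in\T}c_{ov}(w),\qquad \lang=\{w:c(w)<\infty\}.
\]
Removing cycles from a path shows that
\begin{equation}\label{eq:mincost}
c(w)\ge\gamma(|w|-|\V|).
\end{equation}

\begin{defn}
The graph $G$ is \emph{cost-uniform} if $c(w)-\gamma|w|$ is bounded on $\lang$, and \emph{cost-diverse} otherwise.
\end{defn}

\begin{defn}
Let $N(t,n)$ be the number of words $w$ of length $n$ with $\hat c(w)\le t$, and let $N(t)=\sum_nN(t,n)$. The \emph{variable-length} and \emph{fixed-length capacities} are
\[
C_G=\limsup_{t\to\infty}\frac{\log N(t)}{t},\qquad
C_G(\alpha)=\limsup_{n\to\infty}\frac{\log N(\lfloor n/\alpha\rfloor,n)}{n/\alpha}.
\]
\end{defn}
A length $n$ is \emph{admissible} if it is congruent modulo $d$ to the length of a path from $o$ to $\T$. For other lengths, $N(t,n)=0$. The follower sets of~\cite{lmrs} correspond to $\T=\V$, in which case every length is admissible.

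We next recall the weighted subset construction. A \emph{profile} is a vector $p\in\{0,1,\dots,\infty\}^{\V}$ whose least entry is $0$. Its \emph{height} is its largest finite entry. The profile $\delta_u$ is $0$ at $u$ and $\infty$ elsewhere. Given $p$ and $w$, form the vector
\begin{equation}\label{eq:update}
\Big(\min_{u}\,\big(p_u+c_{uv}(w)\big)\Big)_{v\in\V},
\end{equation}
and let $c(p,w)$ be its least entry. If this entry is finite, subtracting it from~\eqref{eq:update} leaves a profile, denoted $p\cdot w$. Then
\[
p\cdot(ww')=(p\cdot w)\cdot w',\qquad c(p,ww')=c(p,w)+c(p\cdot w,w').
\]
If $p$ has height at most $h$, every finite entry of~\eqref{eq:update} lies between $c(w)$ and $h+\kappa|w|$.

\begin{defn}
The vertices of the deterministic graph $G_K$ are the profiles of height at most $K$. For each letter $a$, there is an edge from $p$ to $p\cdot a$ with label $a$ and cost $c(p,a)$ whenever both are vertices. The $(p,q)$ entry of the matrix $\ve P_K(x)$ is the sum of $x^{c(p,a)}$ over the edges from $p$ to $q$.
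\end{defn}
The graph $G_K$ has at most $(K+2)^{|\V|}$ vertices.

\subsection{Generating Functions}
With the convention $x^\infty=0$ for all $x$, put
\[
Z_n(x)=\sum_{|w|=n}x^{c(w)},\qquad \hat Z_n(x)=\sum_{|w|=n}x^{\hat c(w)}.
\]
The generating function of interest is
\[
F(x,y)=\sum_{t,n\ge0}N(t,n)x^ty^n=\frac1{1-x}\sum_{n\ge0}\hat Z_n(x)y^n.
\]
Since $c(ww')\ge c(w)+c(w')$, the sequence $Z_n(x)$ is submultiplicative for $0<x\le1$. On this interval we may therefore define
\[
\rho_G(x)=\lim_{n\to\infty}Z_n(x)^{1/n}=\inf_{n\ge1}Z_n(x)^{1/n},\qquad \psi(s)=\ln\rho_G(\e^s).
\]
For a deterministic graph, $\rho_G$ is the spectral radius of the cost-enumerator matrix used in~\cite{lmrs}.

\begin{defn}
A power series in $x,y$ with nonnegative integer coefficients is \emph{subcritical} if, for each $x\in(0,1]$, it converges at some point $(x',y')$ with $x'>x$ and $y'>1/\rho_G(x)$.
\end{defn}
Sums and products of subcritical series are subcritical.

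\section{Main Results}
The capacity formulas and the asymptotics rest on the following description of $F$.

\begin{thm}\label{thm:structure}
There are subcritical series $H_0,\dots,H_\ell$ and $f_1,\dots,f_\ell$, with $\ell\ge1$ and each $f_j$ divisible by $xy$, such that
\begin{equation}\label{eq:renewal}
F(x,y)=\frac1{1-x}\bigg(H_0(x,y)+\sum_{j=1}^{\ell}\frac{H_j(x,y)}{1-f_j(x,y)}\bigg)
\end{equation}
and $f_j(x,1/\rho_G(x))=1$ for all $j$ and all $x\in(0,1]$. The function $\rho_G$ is strictly increasing and extends analytically to a complex neighborhood of $(0,1]$. If $G$ is cost-uniform, then $\rho_G(x)=\rho_G(1)x^\gamma$. If $G$ is cost-diverse, then $\psi''>0$ on $(-\infty,0]$, and $\psi'(s)\to\gamma$ as $s\to-\infty$.
\end{thm}

\subsection{Combinatorial and Probabilistic Capacity}
Set $\alo=\rho_G(1)/\rho_G'(1)$ and $\aup=1/\gamma$. By Theorem~\ref{thm:structure}, $\alo\le\aup$, with equality exactly when $G$ is cost-uniform. For $\alo<\alpha<\aup$, let $x_0$ be the unique solution of $\alpha x\rho_G'(x)=\rho_G(x)$ in $(0,1)$. Let $x_*$ be the unique solution of $\rho_G(x)=1$ in $(0,1]$.

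\begin{thm}\label{thm:capacity}
For $0<\alpha<\aup$,
\[
C_G(\alpha)=\begin{cases}\alpha\log\rho_G(1),&\alpha\le\alo,\\ \alpha\log\rho_G(x_0)-\log x_0,&\alpha>\alo.\end{cases}
\]
Moreover, $C_G=-\log x_*$, and the following hold.
\begin{enumerate}
\item[(a)] The number $x_*$ is the least positive root of $\det(\ve I-\ve R(x,1))$, where $\ve R$ is the finite matrix of subcritical series in Definition~\ref{def:R}.
\item[(b)] For large $K$, the polynomial $\det(\ve I-\ve P_K(x))$ has a least positive root $x_K$, and $0\le x_K-x_*=O(\theta^K)$.
\item[(c)] For each fixed $G$, the capacity $C_G$ can be computed to within $2^{-k}$ in time polynomial in $k$.
\end{enumerate}
\end{thm}

For a stationary random path $\mathcal P$ in $G$, let $\mathsf H(\mathcal P)$ be the entropy rate of its \emph{labels}, and let $\mathsf T(\mathcal P)$ be its mean edge cost.

\begin{corollary}\label{cor:prob}
For $0<\alpha<\aup$, we have $C_G(\alpha)=\alpha\sup\{\mathsf H(\mathcal P):\mathsf T(\mathcal P)\le1/\alpha\}$.
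\end{corollary}

\subsection{Precise Asymptotics}
\begin{thm}\label{thm:asymptotics}
In (a)--(c), fix $\alpha>0$, let $n\to\infty$ through admissible lengths, and let $t=n/\alpha+O(1)$ be an integer.
\begin{enumerate}
\item[(a)] If $\alpha<\alo$, then $N(t,n)=\rho_G(1)^n\big(A_1(n)+O(\theta^n)\big)$.
\item[(b)] If $\alo<\alpha<\aup$, then
\[
N(t,n)=\frac{\rho_G(x_0)^n\,x_0^{-t}}{\sqrt{2\pi n\,\psi''(\ln x_0)}}\Big(A_2(t,n)+O(1/n)\Big).
\]
\item[(c)] If $\alpha>\aup$, then $N(t,n)=0$ for large $n$.
\item[(d)] If $C_G>0$, then $N(t)=x_*^{-t}\big(A_3(t)+O(\theta^t)\big)$ as $t\to\infty$.
\end{enumerate}
The functions $A_1,A_2,A_3$ are periodic in each argument and strictly positive. A formula for $A_2$ is given in~\eqref{eq:amplitude}.
\end{thm}

\begin{remark}\label{rem:connected}
Strong connectivity cannot be dropped. There is a graph with three vertices, not strongly connected, for which $N(t)=5^{t/2}t^{\beta+o(1)}$ with the irrational exponent $\beta=\ln5/(2\ln(5/2))$. See Section~\ref{sec:remark}.
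\end{remark}

\subsection{Transcendence and Undecidability}
For a finite deterministic graph with integer costs, $2^{C_G}$ is an algebraic integer whose minimal polynomial can be computed. The nondeterministic case is different.

\begin{thm}\label{thm:limits}
\begin{enumerate}
\item[(a)] There is a strongly connected graph with five vertices and costs in $\{1,2,3\}$ for which $2^{C_G}$ is transcendental.
\item[(b)] No algorithm decides, given two strongly connected graphs $G$ and $G'$, whether $C_G=C_{G'}$.
\end{enumerate}
\end{thm}
In (a), the integer series $F(x,1)$ has a transcendental singularity, so it is not D-finite. Part (b) is a short reduction from a theorem of Krob~\cite{krob}.

\subsection{Sums over Paths}
\begin{thm}\label{thm:pressure}
Let $\ve M_a$, $a\in\Sigma$, be nonnegative square matrices whose sum is nonzero and irreducible. Write $\ve M_w$ for the product along a word $w$, and $\|\cdot\|$ for the sum of entries. Then the pressure
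\[
P(q)=\lim_{n\to\infty}\frac1n\ln\sum_{|w|=n}\|\ve M_w\|^q
\]
is real analytic on $(0,\infty)$.
\end{thm}
The matrices may be singular and may have any pattern of zeros. A hidden Markov process with an irreducible underlying chain has R\'enyi entropy rate $P(q)/(1-q)$ nats, where $P(1)=0$. This rate is therefore analytic in $q>0$. Feng~\cite{feng03} expressed the $L^q$-spectrum of an equicontractive self-similar measure of finite type on the line, for $q>0$, as a constant multiple of such a pressure. These spectra, which include those of Bernoulli convolutions with Pisot parameter, are thus analytic on $(0,\infty)$ as well.

\section{Proof Outline}
Section~\ref{sec:reset} constructs the reset word $m$ and shows that the words avoiding it make up an exponentially small part of $Z_n(x)$. Section~\ref{sec:spectral} cuts each word at the times when its profile has small height. The pieces are counted by a finite matrix $\ve R(x,y)$ of subcritical series. This matrix may be reducible, but the bound $Z_n(x)=O(\rho_G(x)^n)$ excludes double poles. It follows that only the sink components of $\ve R$ become singular on the curve $y=1/\rho_G(x)$, and each of them contributes one term to~\eqref{eq:renewal}. Section~\ref{sec:analysis} extracts coefficients and proves the remaining theorems.

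\section{Reset Words and Growth Estimates}\label{sec:reset}
\subsection{Existence of a Reset Word}
For $S\subseteq\V$, let $Sw$ be the set of endpoints of the paths labeled $w$ that start in $S$. We write $uw$ for $\{u\}w$, and $L(w)=\{Sw:S\subseteq\V\}$. Among the nonempty words of $\lang$, fix a word $m$ for which $|L(m)|$ is least. An \emph{atom} is a nonempty member of $L(m)$ that contains no other nonempty member.

\begin{lemma}\label{lem:reset}
Let $w$ be a word and $u$ a vertex.
\begin{enumerate}
\item[(a)] The map $S\mapsto Swm$ either sends every atom to $\emptyset$ or permutes the atoms.
\item[(b)] The set $uwm$ is empty or an atom.
\item[(c)] If $uwm\ne\emptyset$, the profile $\delta_u\cdot(wm)$ has height at most $\kappa|m|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map in (a) sends $L(m)$ into itself, with image $L(mwm)$. If this image is not $\{\emptyset\}$, then $mwm\in\lang$, and the choice of $m$ makes the map a permutation of $L(m)$. The permutation preserves inclusion. So does its inverse, which is one of its powers. Hence it permutes the atoms.

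For (b), take an atom $W$ and let $z$ label a path from $W$ to $u$. The set $uwm$ belongs to $L(m)$ and is contained in $Wzwm$, which is empty or an atom by (a).

For (c), take a cheapest path from $u$ labeled $wm$, and let $u'$ be its vertex after $w$. The set $u'm$ is a nonempty member of $L(m)$ inside the atom $uwm$, so the two are equal. Every vertex of $uwm$ can thus be reached by changing only the last $|m|$ edges of this path. That raises the cost by at most $\kappa|m|$.
\end{proof}

\subsection{Growth Estimates}
Fix $x\in(0,1]$ and abbreviate $\rho=\rho_G(x)$. Constants in this subsection may depend on $x$. The first estimate is a standard gluing argument, as in~\cite{fl}.

\begin{lemma}\label{lem:gibbs}
We have $\rho^n\le Z_n(x)=O(\rho^n)$, and $\hat Z_n(x)=\Theta(\rho^n)$ for large admissible $n$.
\end{lemma}
\begin{proof}
The first inequality holds by the definition of $\rho$. Put $Z_n^{uv}=\sum_{|w|=n}x^{c_{uv}(w)}$. Concatenating cycles gives $(Z_n^{oo})^k\le Z_{kn}(x)$ for all $k$, so $Z_n^{oo}\le\rho^n$. Adding fixed paths from $o$ to $u$ and from $v$ to $o$, of total length $i$, gives $Z_n^{uv}\le x^{-\kappa i}Z^{oo}_{n+i}$. Summing over $u,v$ yields $\hat Z_n(x)\le Z_n(x)=O(\rho^n)$.

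The lengths of the paths between two given vertices lie in one class modulo $d$ and include all large members of that class. There is therefore a constant $D$ with the following property. If $n\ge D$ is admissible and $Z_{n-D}^{uv}\neq0$, then there are paths from $o$ to $u$ and from $v$ to $\T$ of total length exactly $D$. Hence $Z_{n-D}^{uv}\le x^{-\kappa D}\hat Z_n(x)$. Summing over $u,v$ gives the lower bound on $\hat Z_n(x)$.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $Z_n^-$ be the sum of $x^{c(w)}$ over the words of length $n$ that do not contain $m$ as a factor. Then $Z_n^-=O((\theta\rho)^n)$.
\end{lemma}
\begin{proof}
The sequence $Z_n^-$ is submultiplicative, so it is enough to find one $n$ with $Z_n^-<\rho^n$. Suppose there is none.

Given $w,w'\in\lang$ that avoid $m$, join a cheapest path for $w$, a path labeled $m$, and a cheapest path for $w'$. This gives a word $wzmz'w'$ with $|z|,|z'|<|\V|$ and cost at most $c(w)+c(w')+\kappa D$, where $D=2|\V|+|m|$. The first occurrence of $m$ in this word ends at a position in $(|w|,|w|+D]$. The word therefore determines $|w|$ and $|w'|$ up to boundedly many choices, so it arises from boundedly many pairs. Summing over $|w|+|w'|=n$, we obtain
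\[
(n+1)\rho^n\le\sum_{k=0}^nZ_k^-Z_{n-k}^-=O\Big(\sum_{i=0}^{D}Z_{n+i}(x)\Big)=O(\rho^n),
\]
a contradiction.
\end{proof}

\section{Spectral Properties of the Return Matrix}\label{sec:spectral}
\subsection{Derivation of the Generating Function}
Let $h=\kappa|m|$, and let $\Q$ be the finite set of profiles of the form $\delta_u\cdot w$ that have height at most $h$. It contains each $\delta_u$. By Lemma~\ref{lem:reset}(c), if $p\in\Q$ and $w$ ends with $m$, then $p\cdot w\in\Q$ whenever it is defined.

\begin{defn}\label{def:R}
For $p,q\in\Q$, let $R_{pq}(x,y)$ be the sum of $x^{c(p,w)}y^{|w|}$ over the nonempty words $w$ such that $p\cdot w=q$ and no nonempty proper prefix of $w$ takes $p$ into $\Q$. We call $\ve R=(R_{pq})$ the \emph{return matrix}.
\end{defn}
Let $U_p$ be the same sum over the words, including the empty one, of which no nonempty prefix takes $p$ into $\Q$. Define $\hat U_p$ like $U_p$, but with exponent $c(p,w)+\min_{v\in\T}(p\cdot w)_v$. Cutting words at their visits to $\Q$ gives
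\begin{equation}\label{eq:cut}
\sum_wx^{c(p,w)}y^{|w|}=\sum_{k\ge0}(\ve R^k\ve U)_p,\qquad
(1-x)F(x,y)=\sum_{k\ge0}(\ve R^k\hat{\ve U})_{\delta_o}.
\end{equation}

\begin{lemma}\label{lem:subcritical}
The entries of $\ve R$, $\ve U$, and $\hat{\ve U}$ are subcritical.
\end{lemma}
\begin{proof}
Every word in these sums avoids $m$ once its last letter is removed. Its exponent of $x$, if finite, lies between $c(w)$ and $h+\kappa|w|$. At the point $((1+\epsilon)x,(1+\epsilon)/\rho_G(x))$, the words of length $n\ge1$ thus contribute at most
\[
|\Sigma|\,Z^-_{n-1}\,\rho_G(x)^{-n}(1+\epsilon)^{h+(\kappa+1)n}.
\]
By Lemma~\ref{lem:avoid}, this is summable for small $\epsilon>0$.
\end{proof}

Draw an arc from $p$ to $q$ when $R_{pq}\ne0$. For a strongly connected component $\mathcal C$ of the resulting graph, let $\ve R_{\mathcal C}$ be the corresponding diagonal block. Call $\mathcal C$ a \emph{sink} if no arc leaves it.

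\begin{lemma}\label{lem:sinks}
Let $x\in(0,1]$ and $y_*=1/\rho_G(x)$. For $0<y<y_*$, the spectral radius of $\ve R(x,y)$ is less than $1$. The spectral radius of $\ve R_{\mathcal C}(x,y_*)$ equals $1$ if $\mathcal C$ is a sink, and is less than $1$ otherwise.
\end{lemma}
\begin{proof}
If $p_u=0$, then $c(w)\le c(p,w)\le\min_vc_{uv}(w)$. Lemma~\ref{lem:gibbs}, applied with $o=u$ and $\T=\V$, and~\eqref{eq:cut} give
\begin{equation}\label{eq:simple}
\sum_{k\ge0}(\ve R^k\ve U)_p=\Theta\Big(\frac1{y_*-y}\Big)\qquad\text{as }y\uparrow y_*,
\end{equation}
for every $p\in\Q$. The entries of $\ve U$ are at least $1$ and are bounded for $y\le y_*$. Hence $\sum_k\ve R^k$ converges for $y<y_*$, which is the first claim. By continuity, each block has spectral radius at most $1$ at $y_*$. For a sink it must equal $1$, since otherwise~\eqref{eq:simple} would stay bounded for $p$ in that sink.

Suppose that $\ve R_{\mathcal C}(x,y_*)$ has spectral radius $1$. By the Perron--Frobenius theorem, $1$ is an eigenvalue. The matrix $(\ve I-\ve R_{\mathcal C})^{-1}$ is meromorphic near $y_*$ by Lemma~\ref{lem:subcritical}, so it has a pole there. Some entry is then $\Omega(1/(y_*-y))$ as $y\uparrow y_*$, and by irreducibility every entry is.

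If $\mathcal C$ is not a sink, fix a shortest route from $\mathcal C$ to a sink $\mathcal C'$. The walks that move within $\mathcal C$, follow this route, and then move within $\mathcal C'$ have total weight $\Omega(1/(y_*-y)^2)$. This contradicts~\eqref{eq:simple}.
\end{proof}

\subsection{Analyticity and Strict Log-Log-Convexity}
\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Choose profiles $p_1,\dots,p_\ell$, one in each sink, and let $\ve R^\circ$ be $\ve R$ with their rows and columns deleted. A proper principal submatrix of an irreducible nonnegative matrix has strictly smaller spectral radius. By Lemma~\ref{lem:sinks}, $\ve R^\circ$ has spectral radius less than $1$ at each point $(x,1/\rho_G(x))$, and hence near it. The entries of $(\ve I-\ve R^\circ)^{-1}$ are therefore subcritical.

Consider the walks in the second sum of~\eqref{eq:cut}. Each visits at most one of the profiles $p_j$. Let $H_0$ count those that visit none, and let $H_j$ count those that visit $p_j$ exactly once. Let $f_j$ count the walks from $p_j$ up to their first return to $p_j$. Cutting at the visits to $p_j$ proves~\eqref{eq:renewal}. Each of these series is a finite sum of products of entries of $\ve R$, $(\ve I-\ve R^\circ)^{-1}$, and $\hat{\ve U}$, so it is subcritical. The series $1/(1-f_j)$ is a diagonal entry of $\sum_k\ve R^k$ belonging to a sink. It is finite for $y<1/\rho_G(x)$ and unbounded as $y\uparrow1/\rho_G(x)$. Thus $f_j(x,1/\rho_G(x))=1$.

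If $p_j\cdot w=p_j$, then $k\,c(p_j,w)\ge c(w^k)$ for all $k$, so $c(p_j,w)\ge\gamma|w|$ by~\eqref{eq:mincost}. Every monomial $x^ay^b$ of $f_j$ thus has $b\ge1$ and $a\ge\gamma b>0$. In particular $\partial_yf_j>0$ at positive points, and the implicit function theorem shows that $\rho_G$ extends analytically to a neighborhood of $(0,1]$.

At the point $(\e^s,\e^{-\psi(s)})$, the terms of $f_j$ sum to $1$. They define a probability distribution on the exponents $(a,b)$, with exponential tails. Let $(X,Y)$ have this distribution. Differentiating $f_j(\e^s,\e^{-\psi(s)})=1$ twice gives
\begin{equation}\label{eq:moments}
\psi'(s)=\frac{\mathbb E X}{\mathbb E Y}\ge\gamma,\qquad
\psi''(s)=\frac{\mathbb E\,(X-\psi'(s)Y)^2}{\mathbb E Y}.
\end{equation}
Hence $\rho_G$ is strictly increasing. Moreover, either $\psi''>0$ everywhere, or the exponents of $f_j$ lie on a line through the origin and $\psi$ is affine. Repeating a cycle of average cost $\gamma$, and using~\eqref{eq:mincost}, gives $x^\gamma\le\rho_G(x)\le|\Sigma|x^\gamma$. So the convex function $\psi(s)-\gamma s$ is bounded on $s\le0$, and $\psi'(s)\to\gamma$ as $s\to-\infty$.

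If $G$ is cost-uniform, then $\rho_G(x)=\rho_G(1)x^\gamma$ by definition. Conversely, suppose that $\psi$ is affine. Its slope is $\gamma$, so~\eqref{eq:moments} shows that every word taking $p_1$ to itself costs exactly $\gamma$ per letter. Given $w\in\lang$, choose words $z,z'$ shorter than $|\V|$ such that $p_1\cdot(zwz'm)$ is defined. This profile lies in $\Q$, and hence in the sink of $p_1$. A word $z''$ of bounded length takes it back to $p_1$. Then
\[
c(w)\le c(p_1,zwz'mz'')=\gamma|w|+O(1).
\]
Together with~\eqref{eq:mincost}, this shows that $G$ is cost-uniform.
\end{proof}

\section{Multivariate Singularity Analysis}\label{sec:analysis}
\subsection{Proof of Theorem~\ref{thm:asymptotics}}
Part (c) follows from~\eqref{eq:mincost}. We treat (b) first.

\begin{proof}[Proof of (b)]
Let $s_0=\ln x_0$ and $y_0=1/\rho_G(x_0)$, so that $\psi'(s_0)=1/\alpha$ and $\psi''(s_0)>0$. The term $H_0$ in~\eqref{eq:renewal} contributes $O(x_0^{-t}y_0^{-n}\theta^n)$ to $N(t,n)$.

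Fix $j$. By~\eqref{eq:moments}, the exponents of $f_j$ generate a subgroup $\Lambda_j$ of finite index in $\mathbb Z^2$. Let $\Gamma_j$ be the finite group of pairs $(\xi,\eta)$ with $\xi^a\eta^b=1$ for all $(a,b)\in\Lambda_j$. Then $f_j(\xi x,\eta y)=f_j(x,y)$. By the triangle inequality, the only zeros of $1-f_j$ with $|x|=x_0$ and $|y|\le y_0$ are the points $(\xi x_0,\eta y_0)$ with $(\xi,\eta)\in\Gamma_j$.

By compactness and the implicit function theorem, the following holds for small $\epsilon>0$. If $x=\xi x_0\e^{\imu\phi}$ with $|\phi|\le\epsilon$, then the zeros of $1-f_j(x,\cdot)$ in a fixed closed disc of radius greater than $y_0$ are exactly the points $\eta\e^{-\psi(s_0+\imu\phi)}$ with $(\xi,\eta)\in\Gamma_j$. They are simple and lie in the interior. For all other $x$ with $|x|=x_0$, there is no zero in a second fixed closed disc of radius greater than $y_0$.

We extract the coefficient of $y^n$ by residues and then integrate over $|x|=x_0$. Up to an error $O(x_0^{-t}y_0^{-n}\theta^n)$, the $j$th term of~\eqref{eq:renewal} contributes
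\[
x_0^{-t}\sum_{(\xi,\eta)\in\Gamma_j}\frac{\xi^{-t}\eta^{-n}}{2\pi}\int_{-\epsilon}^{\epsilon}
g_{\xi,\eta}(\phi)\,\e^{n\psi(s_0+\imu\phi)-\imu t\phi}\,d\phi .
\]
Here $g_{\xi,\eta}(\phi)$ is the analytic function $H_j/((1-x)\,y\,\partial_yf_j)$ evaluated at $(\xi x_0\e^{\imu\phi},\eta\e^{-\psi(s_0+\imu\phi)})$. The exponent equals
\[
n\psi(s_0)-\imu(t-n/\alpha)\phi-\tfrac12n\psi''(s_0)\phi^2+O(n|\phi|^3).
\]
Since $t-n/\alpha$ is bounded, its term can be absorbed into the amplitude. Laplace's method now gives the stated expansion, with
\begin{equation}\label{eq:amplitude}
A_2(t,n)=\sum_{j=1}^{\ell}\ \sum_{(\xi,\eta)\in\Gamma_j}
\frac{\xi^{-t}\eta^{-n}H_j(\xi x_0,\eta y_0)}{(1-\xi x_0)\,y_0\,\partial_yf_j(x_0,y_0)}.
\end{equation}

It remains to prove positivity. By orthogonality of characters, the inner sum is a positive multiple of the sum, at $(x_0,y_0)$, of those terms of $H_j/(1-x)$ whose exponents lie in $(t,n)+\Lambda_j$. It is therefore nonnegative. Let $d_j$ be the greatest common divisor of the $y$-degrees in $f_j$. The factor $1/(1-x)$ supplies all large $x$-degrees, so the inner sum is positive as soon as $H_j$ has a term with $y$-degree congruent to $n$ modulo $d_j$.

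Suppose that this fails for every $j$. For all $n'\equiv n$ modulo $d\,d_1\cdots d_\ell$, only $H_0$ then contributes to $\hat Z_{n'}(x_0)$. Thus $\hat Z_{n'}(x_0)=o(\rho_G(x_0)^{n'})$ along admissible lengths, contrary to Lemma~\ref{lem:gibbs}.
\end{proof}

\begin{proof}[Proof of (a) and (d)]
By Theorem~\ref{thm:structure}, the series $\sum_n\hat Z_n(1)y^n$ is meromorphic near the closed disc of radius $1/\rho_G(1)$. The triangle inequality shows that its poles in this disc are simple and lie at roots of unity times $1/\rho_G(1)$. Hence
\[
\hat Z_n(1)=\rho_G(1)^n\big(A_1(n)+O(\theta^n)\big)
\]
with $A_1$ periodic. Lemma~\ref{lem:gibbs} gives $A_1(n)>0$ for admissible $n$.

For small $s>0$, all the series $H_j$ and $f_j$ converge at $(\e^s,\e^{-\psi(s)})$, and $f_j=1$ there by analytic continuation. So $\sum_n\hat Z_n(\e^s)y^n$ converges for $0<y<\e^{-\psi(s)}$. It follows that
\[
0\le\hat Z_n(1)-N(t,n)\le\e^{-st}\hat Z_n(\e^s)\le\e^{n(\psi(s)-s/\alpha+o(1))}.
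\]
If $\alpha<\alo$, then $\psi'(0)<1/\alpha$, so $\psi(s)-s/\alpha<\psi(0)$ for small $s>0$. This proves (a).

By Lemma~\ref{lem:gibbs}, $F(x,1)$ converges for $0<x<x_*$ and diverges at $x_*$. Thus $C_G=-\log x_*$. If $x_*<1$, set $y=1$ in~\eqref{eq:renewal}. As above, $F(x,1)$ is meromorphic near $|x|\le x_*$, and its poles there are simple and lie at roots of unity times $x_*$. This gives (d) with a periodic function $A_3\ge0$, which is not identically zero because $F(x_*,1)$ diverges. Since $N(t)$ is nondecreasing, $A_3(t+1)\ge x_*A_3(t)$. Hence $A_3$ is positive everywhere.
\end{proof}

\subsection{Proof of the Capacity Results}
\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
The formula for $C_G(\alpha)$ follows from Theorem~\ref{thm:asymptotics} when $\alpha\ne\alo$. It extends to $\alo<\aup$ because $C_G(\alpha)/\alpha$ is nonincreasing and the formula is continuous. We have just shown that $C_G=-\log x_*$. Part (a) is Lemma~\ref{lem:sinks} with $y=1$.

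For $0<x<x_*$, the entries of $\ve P_K(x)^n$ are at most $Z_n(x)$, which tends to $0$. So $\det(\ve I-\ve P_K(x))$ has no root in $(0,x_*)$. A first return to $p_1$ of length at most $(K-h)/\kappa$ stays inside $G_K$. Let $f^{(K)}(x)$ be the part of $f_1(x,1)$ coming from these returns. Since $f_1$ is subcritical, $f^{(K)}(x_*)=1-O(\theta^K)$. Since $f^{(K)}$ has no constant term, it is at least $1$ at $x'=x_*/f^{(K)}(x_*)$. Hence $\sum_n\ve P_K(x')^n$ diverges. By continuity, the Perron root of $\ve P_K$ equals $1$ somewhere in $[x_*,x']$. This proves (b).

For fixed $G$, the dimension of $\ve P_K$ and the degrees of its entries are polynomial in $K$, and the coefficients are bounded. The determinant and its least positive root can therefore be computed in time polynomial in $K$ and the precision. Taking $K=O(k)$ proves (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prob}]
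Let $W_n$ be the label of the first $n$ edges of $\mathcal P$. For $0<x\le1$, nonnegativity of relative entropy gives
\[
H(W_n)\le\log Z_n(x)-\mathbb E\,c(W_n)\log x\le\log Z_n(x)-n\mathsf T(\mathcal P)\log x.
\]
Taking $x=1$ or $x=x_0$ shows that $\alpha\mathsf H(\mathcal P)\le C_G(\alpha)$ whenever $\mathsf T(\mathcal P)\le1/\alpha$.

Conversely, let $\alpha<\alpha'<\aup$ and choose a cheapest path for each word counted by $N(\lfloor n/\alpha'\rfloor,n)$. At least a fraction $1/|\V|$ of these paths end at one vertex. Close them into cycles with a common return path, concatenate independent uniform choices, and shift by a uniform phase. For large admissible $n$, the resulting stationary path has mean cost at most $1/\alpha$ and label entropy rate $C_G(\alpha')/\alpha'+o(1)$. Now let $\alpha'\downarrow\alpha$.
\end{proof}

\subsection{Proof of the Other Theorems}
A \emph{cost automaton} $\mathcal A$ is a finite labeled graph with positive integer costs and with sets of initial and final vertices. We assume that each vertex lies on a path from an initial to a final vertex. Let $c_{\mathcal A}(w)$ be the least cost of such a path labeled $w$, and set $\Phi_{\mathcal A}(x)=\sum_wx^{c_{\mathcal A}(w)}$.

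Form a strongly connected graph $G(\mathcal A)$ by adding a vertex $o$, an edge from $o$ to each initial vertex, and an edge from each final vertex to $o$. The new edges have cost $1$. They carry one new label if they leave $o$ and another if they enter it. With $\T=\{o\}$, we have $(1-x)F(x,1)=\sum_k(x^2\Phi_{\mathcal A}(x))^k$. By Lemma~\ref{lem:gibbs}, this series converges below $x_*$ and diverges at $x_*$. Monotone convergence gives
\begin{equation}\label{eq:closure}
x_*^2\,\Phi_{\mathcal A}(x_*)=1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
Krob~\cite{krob} proved that it is undecidable whether two automata with nonnegative integer costs assign the same least cost to every word. Adding $1$ to each edge cost makes them cost automata $\mathcal A$ and $\mathcal B$. We may assume that each accepts at least two words, since the remaining instances are decidable. Then $x_*<1$ in~\eqref{eq:closure}.

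The disjoint union $\mathcal A\sqcup\mathcal B$ has cost function $\min(c_{\mathcal A},c_{\mathcal B})$, so its series dominates $\Phi_{\mathcal A}$ word by word on $(0,1)$. By~\eqref{eq:closure}, $G(\mathcal A)$ and $G(\mathcal A\sqcup\mathcal B)$ have equal capacities exactly when $c_{\mathcal A}\le c_{\mathcal B}$. Two such comparisons would decide whether $c_{\mathcal A}=c_{\mathcal B}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
Let $\mathcal A$ have vertex set and alphabet $\{0,1\}^2$, with every vertex initial and final. At each vertex $v$ and for each letter $a$, place a loop labeled $a$ whose cost is $1$ plus the Hamming distance between $a$ and $v$. Then $G(\mathcal A)$ has five vertices. The two coordinates of $v$ can be optimized separately, so
\[
\Phi_{\mathcal A}(x)=\sum_{n\ge0}x^na_n^2,\qquad a_n=\sum_{i=0}^n\binom nix^{\min(i,n-i)}.
\]
From now on, $x=x_*$ and $r=1+x$. Since $a_n\ge r^n$ and the series converges, we have $xr^2<1$. Consequently
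\begin{equation}\label{eq:order}
2\sqrt x<r<\frac1{xr}<\frac1{2x^{3/2}}.
\end{equation}

Write $a_n=2r^n-b_n$, where $b_n=\sum_i\binom nix^{\max(i,n-i)}=x^{n/2}\sum_i\binom nix^{|n-2i|/2}$. The numbers $x^{|k|/2}$ are the Fourier coefficients of the Poisson kernel $(1-x)/(r-2\sqrt x\cos\phi)$. Substituting $u=2\sqrt x\cos\phi$ gives
\[
b_n=\frac{1-x}{\pi}\int_{-2\sqrt x}^{2\sqrt x}\frac{u^n\,du}{(r-u)\sqrt{4x-u^2}},
\]
and partial fractions give
\[
B(z):=\sum_{n\ge0}b_nz^n=\frac1{1-rz}\bigg(1-\frac{(1-x)z}{\sqrt{1-4xz^2}}\bigg).
\]
The sum $\sum_nx^nb_n^2$ is obtained by replacing $u^n$ with $B(xu)$ in the integral. Expanding $a_n^2$, we find
\begin{equation}\label{eq:elliptic}
\Phi_{\mathcal A}(x)=\frac4{1-xr^2}-3B(xr)-x(1-x)^2\frac J\pi,
\end{equation}
where
\[
J=\int_{-2\sqrt x}^{2\sqrt x}\frac{u\,du}{(r-u)(1-xru)\sqrt{(4x-u^2)(1-4x^3u^2)}}.
\]

Suppose that $x$ is algebraic. By~\eqref{eq:closure} and~\eqref{eq:elliptic}, so is $J/\pi$. Consider the curve of genus one and the differential
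\[
E:\ v^2=(u^2-4x)(1-4x^3u^2),\qquad \omega=\frac{u\,du}{(r-u)(1-xru)\,v},
\]
both defined over $\Qbar$. The only poles of $\omega$ are four simple poles above $u=r$ and $u=1/(xr)$. By~\eqref{eq:order}, $v$ is real and nonzero there, so the residues are real.

The cycle above $[-2\sqrt x,2\sqrt x]$ is nontrivial in the homology of $E$, and the period of $\omega$ along it is $\pm2\imu J\in2\pi\imu\Qbar$. By Lemma~\ref{lem:period}, $\omega=\sum_k\lambda_k\,dg_k/g_k$ for rational functions $g_k$ on $E$. We may take their divisors to be linearly independent, since an integer relation among the divisors gives the same relation among the forms. The residues of $\omega$ are real, so the $\lambda_k$ are real. Every period of $\omega$ is then purely imaginary.

However, on the cycle above $[-1/(2x^{3/2}),-2\sqrt x]$, the coordinate $v$ is real and $u/((r-u)(1-xru))$ is negative. The period along this cycle is real and nonzero. This contradiction shows that $2^{C_G}=1/x_*$ is transcendental.
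\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pressure}]
Let $G$ have an edge from $u$ to $v$ labeled $a$ whenever $\ve M_a(u,v)>0$, and choose $m$ as in Section~\ref{sec:reset}. Lemmas~\ref{lem:gibbs} and~\ref{lem:avoid} hold with $\ve M_w(u,v)^q$, $\|\ve M_w\|^q$, and $\e^{P(q)}$ in place of $x^{c_{uv}(w)}$, $x^{c(w)}$, and $\rho$. Indeed, their proofs use only that the first quantity is supermultiplicative when endpoints match, and that the second is submultiplicative and comparable to the maximum of the first.

Call a word a \emph{block} if its only occurrence of $m$ is as a suffix. Every word is uniquely a sequence of blocks followed by a word avoiding $m$. By Lemma~\ref{lem:reset}(a), a block either annihilates all atoms or permutes them. Keep only the blocks of the second kind, and fix one orbit of atoms under them. For $W$ in this orbit, let $\mathcal X_W$ be the convex hull of the rows of $\ve M_m$ with support $W$, each normalized to sum $1$. This set is compact in Hilbert's projective metric. Let $\mathcal X$ be the disjoint union of these sets.

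If a nonnegative row vector $s$ has support $W$ and $b$ is a block, then $s\ve M_b$ is a nonnegative combination of rows of $\ve M_m$ supported on the atom $Wb$. Its normalization $s\cdot b$ thus lies in $\mathcal X_{Wb}$. By Birkhoff's theorem~\cite{birkhoff}, a positive linear map whose image has projective diameter $\Delta$ contracts the metric by $\tanh(\Delta/4)$. So all the maps $s\mapsto s\cdot b$ contract by a common factor $\theta$. Also, $\ln\|s\ve M_w\|$ is $1$-Lipschitz on each $\mathcal X_W$ where it is finite. Define an operator on the functions that are Lipschitz on each piece of $\mathcal X$ by
\[
(\mathcal R_{q,y}\,g)(s)=\sum_by^{|b|}\|s\ve M_b\|^q\,g(s\cdot b).
\]
Fix $q_0>0$. Lemma~\ref{lem:avoid} and the bound $\big|\ln\|s\ve M_b\|\big|=O(|b|)$ show that $\mathcal R_{q,y}$ is analytic, in operator norm, near $(q_0,\e^{-P(q_0)})$.

For real $(q,y)$ in this neighborhood, we run the usual Ruelle--Perron--Frobenius argument. Write $\mathcal R=\mathcal R_{q,y}$ and $\lambda=\lim_k(\max\mathcal R^k1)^{1/k}$. Then $\min\mathcal R^k1\le\lambda^k\le\max\mathcal R^k1$. The Lipschitz bound and transitivity on the orbit make the maximum and minimum comparable, so $\mathcal R^k1=\Theta(\lambda^k)$ uniformly on $\mathcal X$. Consequently
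\[
\mathrm{Lip}(\mathcal R^kg)=O(\lambda^k)\big(\theta^k\,\mathrm{Lip}(g)+\|g\|_\infty\big).
\]
By Hennion's theorem~\cite{hennion}, this inequality and the compactness of $\mathcal X$ bound the essential spectral radius by $\theta\lambda$.

The operators $\lambda^{-k}\mathcal R^k$ are uniformly bounded. Hence $\lambda$ has no nontrivial Jordan block, and a limit point $g_0$ of the Ces\`aro means of $\lambda^{-k}\mathcal R^k1$ is a strictly positive eigenfunction. If $g$ is another real eigenfunction for $\lambda$, the sets where $g/g_0$ is largest and smallest are closed and invariant under all blocks. By transitivity and contraction these sets meet, so $g/g_0$ is constant. Thus $\lambda$ is a simple isolated eigenvalue. It continues analytically in $(q,y)$, and its eigenfunction stays positive at nearby real parameters. The function $\lambda(q,y)$ is therefore analytic.

Finally, cutting words into blocks gives
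\[
\sum_wy^{|w|}\|s\ve M_w\|^q=\sum_{k\ge0}(\mathcal R_{q,y}^kU)(s),
\]
where $U(s)$ is the sum on the left restricted to words avoiding $m$. For $y\le\e^{-P(q)}$, the function $U$ is at least $1$ and is bounded. By Lemma~\ref{lem:gibbs}, the left side converges for $y<\e^{-P(q)}$ and diverges at $y=\e^{-P(q)}$. Since $P$ is convex, and hence continuous, we obtain $\lambda(q,\e^{-P(q)})=1$ for $q$ near $q_0$. Blocks are nonempty, so $\lambda(q,y)/y$ is nondecreasing in $y$ and $\partial_y\lambda>0$. The implicit function theorem completes the proof.
\end{proof}

\subsection{Details of Remark~\ref{rem:connected}}\label{sec:remark}
Take five letters, two of which are called cheap, and vertices $1,2,3$ with $o=1$ and $\T=\V$. There are edges from $i$ to $j$ whenever $i\le j$. Those entering $1$ or $3$ carry every letter at cost $2$, and those entering $2$ carry the cheap letters at cost $1$. Then $\hat c(w)$ is $2|w|$ minus the length of the longest cheap run in $w$.

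A word of length $n\le t$ is counted by $N(t)$ if it has a cheap run of length at least $k=2n-t$. The fraction of such words is at most $\min\{1,t(2/5)^k\}$. Since $5^n=5^{t/2}5^{k/2}$ and $2/\sqrt5<1$, summing over $k$ gives $N(t)=O(5^{t/2}t^\beta)$. For $k=(1-\epsilon)\ln t/\ln(5/2)+O(1)$, independence of disjoint windows shows that the fraction tends to $1$. This gives $N(t)=\Omega(5^{t/2}t^{(1-\epsilon)\beta})$ for every $\epsilon\in(0,1)$.

\section{Conclusion}
Strong connectivity alone forces the number of cost-limited words to follow the asymptotic laws known for deterministic channels. The reason is that a single word bounds all cost differences, and long words rarely avoid it. Determinism is needed only for the algebraic part of Shannon's theory. Without it, growth rates can be transcendental and capacities cannot be compared exactly, although each capacity can be approximated quickly.

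We have not treated the precise asymptotics at the two thresholds, several start vertices, or irrational costs. It would also be useful to know how the convergence rate in Theorem~\ref{thm:capacity} depends on the size of the graph.

\appendices
\section{Auxiliary Results}
We use W\"ustholz's analytic subgroup theorem~\cite{wustholz} in the following form~\cite[Ch.~6]{hw}. Let $\mathcal G$ be a connected commutative algebraic group over $\Qbar$, and let $\ve u$ be a vector in its complex Lie algebra whose exponential is an algebraic point. Then there is a connected algebraic subgroup $\mathcal H$ over $\Qbar$ whose complex Lie algebra contains $\ve u$, such that every invariant differential over $\Qbar$ vanishing on $\ve u$ is pulled back from $\mathcal G/\mathcal H$. The next lemma is a standard kind of consequence.

\begin{lemma}\label{lem:period}
Let $E$ be an elliptic curve over $\Qbar$, and let $\omega$ be a differential on $E$, defined over $\Qbar$, with only simple poles. Suppose that $\int_\Gamma\omega\in2\pi\imu\Qbar$ for a loop $\Gamma$ that avoids the poles and is nontrivial in $H_1(E,\mathbb Z)$. Then $\omega$ is a linear combination of forms $dg/g$, where the $g$ are rational functions on $E$.
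\end{lemma}
\begin{proof}
Let $\mathcal J$ be the generalized Jacobian of $E$ whose modulus is the polar divisor of $\omega$. It is an extension of $E$ by a torus. There is a morphism $\iota$ from the complement of the poles to $\mathcal J$ such that $\omega=\iota^*\tilde\omega$ for an invariant differential $\tilde\omega$ over $\Qbar$; see~\cite[Ch.~V]{serre}. The loop $\iota(\Gamma)$ defines a period vector $\ve u$ of $\mathcal J$ with $\tilde\omega(\ve u)=2\pi\imu a$, where $a\in\Qbar$.

Apply the theorem to $\mathcal G=\mathcal J\times\mathbb G_m$ and the vector $(\ve u,2\pi\imu)$, whose exponential is the identity. Since $\Gamma$ is nontrivial, $\ve u$ has nonzero image in the Lie algebra of $E$, so $\mathcal H$ maps onto $E$. Hence $\mathcal G/\mathcal H$ is a quotient of a torus, and is itself a torus. The form $\tilde\omega-a\,dz/z$ vanishes on $(\ve u,2\pi\imu)$. It is therefore a linear combination of logarithmic derivatives of characters of $\mathcal G/\mathcal H$. Pulling back by $(\iota,1)$ proves the claim.
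\end{proof}

\end{document}
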